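\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Coaxial homeomorphisms: a short proof]{Spaces admitting a coaxial homeomorphism:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geoghegan, Guilbault and Mihalik proved that a 1-ended, simply connected, locally compact ANR with a $\Z$-action generated by a coaxial homeomorphism is properly 2-equivalent to the product of a locally finite tree and a line. We give a short proof, which also yields their theorem for any number of ends, with its equivariance statements. It rests on two elementary extension lemmas. One produces the maps and homotopies equivariantly in low dimensions, and the other fills in the missing 2-cells.
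\end{abstract}
\maketitle

Let an infinite cyclic group $J=\langle j\rangle$ act by covering transformations on a simply connected, locally compact absolute neighborhood retract (ANR) $Y$. Following Geoghegan, Guilbault and Mihalik \cite{GGM}, call $j$ \emph{coaxial} if each compact $C\subseteq Y$ lies in a compact $D$ such that all loops missing $J\cdot D$ are null-homotopic in $Y-C$. This note gives a short proof of their main theorem.

\begin{theorem}[\cite{GGM}]\label{main}
Suppose that $Y$ has one end and $j$ is coaxial. Then there is a proper $2$-equivalence $Y\to T\times\R$ for some locally finite tree $T$.
\end{theorem}

A proper 2-equivalence preserves the fundamental pro-group at infinity, and that of $T\times\R$ is easy to compute. This gives:

\begin{corollary}[\cite{GGM}]\label{maincor}
Under the same hypotheses, the fundamental pro-group of $Y$ at infinity is represented by a sequence of surjections between finitely generated free groups. In particular it is semistable and pro-free.
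\end{corollary}

The subject begins with Wright \cite{Wr92}. He showed that if the fundamental pro-group of a 1-ended $Y$ is pro-monomorphic, then $j$ has the property now called coaxial and the pro-group is pro-free. Geoghegan and Guilbault \cite{GG12} added semistability in that setting. Semistability was obtained under weaker hypotheses in \cite{GGM2}, but without a model for $Y$. Mihalik's survey \cite[\S2.3.2]{Mi25} quotes Theorem \ref{main} from \cite{GGM}, and we know of no other earlier proof.

The proof in \cite{GGM} starts in $J\backslash Y$. It labels a tree by indices of homology subgroups, builds a mapping telescope from the labels, and describes the universal cover of the telescope inductively. Maps to and from the telescope are constructed by hand, using maximal trees and chosen loops. The coaxial hypothesis is then applied through a series of estimates on level sets and on the heights of paths, loops and 2-cells.

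Two observations replace these steps. First, no heights are needed. In an invariant, locally finite family of loops, only finitely many \emph{orbits} meet $J\cdot D$, and the translates of a single disk deal with a whole orbit (Lemma \ref{fill}). Second, the tree can be read directly from $Y$, and it indexes a family of connected subcomplexes of $Y$ and a family of contractible subcomplexes of the model. One induction over cells then supplies both maps and both homotopies, apart from the 2-cells that the first observation fills (Lemma \ref{carrier}).

Several ideas are borrowed. The model space, the reduction to complexes, and the plan of improving an equivariant proper 1-equivalence by treating separately the loops that miss $J\cdot D$ all come from \cite{GGM}. Translating a disk off a compact set is used there too, and goes back at least to \cite{Wr92}. The $J$-unbounded components of \S\ref{models} are studied in \cite{GGM2}. Lemma \ref{carrier} is an equivariant form of the classical carrier lemma; see \cite[Ch.~II]{LW69}. No result of \cite{GGM} is assumed.

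Terminology is fixed in \S\ref{background}, and \S\ref{coaxial} contains the filling lemma. The model is defined in \S\ref{models}. In \S\ref{compare} we compare it with $Y$, allowing any number of ends, and deduce Theorem \ref{main}. The consequences for ends and pro-groups are collected in \S\ref{conclusions}.

\section{Definitions and background}\label{background}

Spaces are separable and metrizable, and $I=[0,1]$. An action by covering transformations is free and proper, so a compact set meets only finitely many translates of any other compact set. A \emph{$J$-complex} is a countable, locally finite polyhedral complex on which $J$ acts by automorphisms, permuting the cells freely. Such an action is by covering transformations.

A proper cellular map $f:Y\to X$ of locally finite CW complexes is a \emph{proper $n$-equivalence} if there is a proper map $g:X^{(n)}\to Y$, called a \emph{proper $n$-inverse}, such that $gf|_{Y^{(n-1)}}$ and $fg|_{X^{(n-1)}}$ are properly homotopic to the inclusions into $Y$ and $X$. A proper 1-equivalence induces a bijection of ends. A proper 2-equivalence also induces pro-isomorphisms of the fundamental pro-groups, for every proper base ray, and of pro-$H_1$. See \cite{Ge08} for these standard facts.

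ANRs are handled, as in \cite{GGM}, by the following theorem. It is not needed if $Y$ is a simplicial $J$-complex to begin with.

\begin{theorem}[West \cite{We77}]\label{west}
A locally compact ANR has the proper homotopy type of a locally finite simplicial complex.
\end{theorem}

A proper $n$-equivalence from an ANR to a complex will mean a proper homotopy equivalence to some complex, followed by a proper $n$-equivalence of complexes. Such a map preserves the invariants just listed, which is the form in which \cite{GGM} defines the notion for ANRs.

\section{Coaxial and strongly coaxial homeomorphisms}\label{coaxial}

Let $Y$ and $J$ be as in the introduction, with no restriction on the ends of $Y$. As in \cite{GGM}, $j$ is \emph{strongly coaxial} if $D$ can always be chosen so that loops missing $J\cdot D$ are null-homotopic in $Y-J\cdot C$. The next lemma is where these hypotheses do their work.

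\begin{lemma}[Filling]\label{fill}
Let $K$ be a $J$-complex of dimension at most $2$ and $\phi:K^{(1)}\to Y$ a proper equivariant map. If $j$ is coaxial, then $\phi$ extends to a proper map $K\to Y$. If $j$ is strongly coaxial, the extension can be chosen equivariant.
\end{lemma}

\begin{proof}
For a 2-cell $\sigma$, let $\alpha_\sigma$ be the loop $\phi|_{\partial\sigma}$. We claim:
\begin{equation}\tag{$*$}
\text{for each compact $C\subseteq Y$, all but finitely many $\alpha_\sigma$ contract in $Y-C$.}
\end{equation}
Choose $D$ as in the definition of coaxial. The compact set $\phi^{-1}(D)$ meets only finitely many 2-cells. If $\sigma$ is not a translate of one of them, then $\alpha_\sigma$ misses $J\cdot D$ and so contracts in $Y-C$. If $\sigma$ is one of them, choose a singular disk $\Delta$ in $Y$ bounded by $\alpha_\sigma$. Then $j^k\Delta$ is bounded by $\alpha_{j^k\sigma}$, and it misses $C$ for all but finitely many $k$. This proves $(*)$.

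Choose compact sets $\varnothing=C_0\subseteq C_1\subseteq\cdots$ whose interiors cover $Y$, and list the 2-cells as $\sigma_1,\sigma_2,\dots$. Extend $\phi$ over $\sigma_i$ by a disk in $Y-C_n$, with $n\le i$ as large as possible. (The value $n=0$ is always possible, as $Y$ is simply connected.) By $(*)$, each $C_n$ meets only finitely many of these disks, so the extension is proper.

If $j$ is strongly coaxial, list just one 2-cell from each orbit. The first half of the proof of $(*)$ shows that, for each $n$, all but finitely many $\alpha_{\sigma_i}$ contract in $Y-J\cdot C_n$. Choose their disks by the same rule, with $J\cdot C_n$ in place of $C_n$, and extend equivariantly. Only finitely many orbits of disks meet $C_n$, and only finitely many disks in each orbit do so.
\end{proof}

We also need the routine passage to complexes; compare \cite[Lemma 2.4]{GGM}.

\begin{lemma}\label{reduce}
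$Y$ is equivariantly proper homotopy equivalent to a simplicial $J$-complex $P$. If $j$ is [strongly] coaxial on $Y$, then it is so on $P$.
\end{lemma}

\begin{proof}
Being an ANR is a local property, so Theorem \ref{west} applies to $J\backslash Y$. Lift the resulting equivalence, its inverse and the homotopies to the universal covers. The lifts are equivariant, and they are proper because the maps they cover and the actions are proper. We obtain $u:Y\to P$, an inverse $u':P\to Y$, and a homotopy $F$ from $\mathrm{id}_P$ to $uu'$.

Given a compact $C\subseteq P$, choose $D\subseteq Y$ to serve for $u^{-1}(C)$. Let $D'$ be the union of $(u')^{-1}(D)$ and the projection of $F^{-1}(C)$ to $P$. If a loop $\alpha$ misses $J\cdot D'$, then $F$ deforms it to $uu'\alpha$ in $P-J\cdot C$. Also $u'\alpha$ misses $J\cdot D$, so $uu'\alpha$ contracts in $P-C$ [in $P-J\cdot C$].
\end{proof}

From now on we replace $Y$ by $P$, and so assume that $Y$ is a simply connected simplicial $J$-complex. For an ANR, the maps constructed below are to be composed with the equivariant maps $u$ and $u'$.

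\section{Model spaces}\label{models}

\subsection{The tree}
Number the orbits of vertices of $Y$. Let $N_n$ be the subcomplex of simplices having no vertex in an orbit numbered $n$ or less, so $N_0=Y$. By local finiteness, $N_n$ omits only finitely many orbits of simplices. Since $Y$ is connected, for $n\ge1$ each component of $N_n$ meets an omitted simplex. Hence the components of $N_n$ fall into finitely many orbits.

Call a component \emph{$J$-unbounded} if it contains simplices from infinitely many orbits. The other components account for only finitely many orbits of simplices. Therefore:
\begin{equation}\tag{$\dagger$}
\begin{gathered}
\text{the $J$-unbounded components of $N_n$ together contain}\\
\text{all but finitely many orbits of simplices of $Y$.}
\end{gathered}
\end{equation}

Define a tree $T$ as follows. It has a root $o$ of level $0$, and we put $Y_o=Y$. For $n\ge1$ it has one vertex $v$ of level $|v|=n$ for each $J$-unbounded component $Y_v$ of $N_n$. The parent of a vertex $w\ne o$ is the vertex $v$ of level $|w|-1$ with $Y_w\subseteq Y_v$. Write $T_v$ for the subtree spanned by $v$ and its descendants.

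The group $J$ acts on $T$, fixing $o$, with finitely many orbits of vertices at each level. By $(\dagger)$, every vertex $v\neq o$ has a child, and $T=\{o\}$ exactly when $J$ acts cocompactly on $Y$.

The stabilizer of a vertex fixes its parent, so the vertices with nontrivial stabilizer span an invariant subtree $T^+$ containing $o$. A nontrivial subgroup of $J$ has finite index, so $T^+$ has finitely many vertices at each level. In particular it is locally finite.

\subsection{The model}
Call the components of $T-T^+$ \emph{branches}. A branch consists of a subtree $T_w$, where $w\notin T^+$ has its parent in $T^+$, together with the open edge from $w$ to that parent. Since $w$ has trivial stabilizer, $J$ permutes the branches freely. We can therefore assign an integer $a(B)$ to each branch $B$ so that $a(jB)=a(B)+1$. Put
\[
X=(T^+\times\R)\ \cup\ \bigcup_B\, \bigl(B\times\{a(B)\}\bigr),
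\qquad X_v=X\cap(T_v\times\R).
\]
Give $\R$ its vertices at the integers, and let $j(t,s)=(jt,s+1)$. Then $X$ is an invariant subcomplex of the square complex $T\times\R$, and $J$ permutes its cells freely. If there are no branches, $X$ is just $T\times\R$.

The next definition records what $X$ and $Y$ have in common.

\begin{definition}\label{over}
A \emph{complex over $T$} is a $J$-complex $K$ with subcomplexes $K_v$, indexed by the vertices of $T$, such that:
\begin{enumerate}
\item[(a)] $K_o=K$, $jK_v=K_{jv}$, and $K_w\subseteq K_v$ whenever $w$ is a child of $v$;
\item[(b)] for each $n$, the $K_v$ with $|v|=n$ are pairwise disjoint and together contain all but finitely many orbits of cells;
\item[(c)] each compact subset of $K$ misses $K_v$ once $|v|$ is large enough.
\end{enumerate}
\end{definition}

\begin{proposition}\label{both}
$Y$ and $X$ are complexes over $T$. Each $Y_v$ is nonempty and connected, and each $X_v$ is contractible.
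\end{proposition}

\begin{proof}
For $Y$ this follows from the construction, from $(\dagger)$, and from the fact that a finite subcomplex misses $N_n$ for large $n$.

For $X$, conditions (a) and (c) and the disjointness in (b) are inherited from the subtrees $T_v$. A cell of $X$ that lies in no $X_v$ of level $n$ lies over the ball $S$ of radius $n$ about $o$. The tree $S\cap T^+$ is finite, so $(S\cap T^+)\times\R$ has finitely many orbits of cells. Over each remaining cell of $S$ lies exactly one cell of $X$, and $S$ has finitely many orbits of cells. This proves (b). It also shows that the cells containing a given vertex of $X$ lie in finitely many orbits. As the action is free, they are finite in number, so $X$ is locally finite.

If $v\notin T^+$, then $X_v$ is a copy of $T_v$. Otherwise it is $(T_v\cap T^+)\times\R$ with trees attached, each at one point. In both cases it is contractible.
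\end{proof}

\begin{remark}
This is the model of \cite[\S3]{GGM}, described directly. Let $\Gamma=J\backslash T$. Label the edge from a vertex $w$ to its parent $v$ by the index of $\operatorname{Stab}(w)$ in $\operatorname{Stab}(v)$ if $w\in T^+$, and by $0$ otherwise. Lift $\Gamma$ to a subtree of $T$, and take $a(B)=0$ for the branches meeting that subtree. Then $J\backslash X$ is the telescope $X_\Gamma$ of that paper, and $T^+$ is its tree $\Lambda^+$. We will not use this description.
\end{remark}

\section{Comparing a $\Z$-action with its model}\label{compare}

We now prove the general form of the theorem, which is \cite[Theorem 5.1]{GGM}.

\begin{theorem}\label{general}
There is an equivariant proper map $f:Y\to X$ with the following properties.
\begin{enumerate}
\item It is a proper $1$-equivalence, with equivariant inverse and homotopies.
\item If $j$ is coaxial, it is a proper $2$-equivalence, with a proper $2$-inverse $X\to Y$ that is equivariant on $X^{(1)}$.
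\item If $j$ is strongly coaxial, the $2$-inverse and the homotopies can all be chosen equivariant. Hence $f$ descends to a proper $2$-equivalence $J\backslash Y\to J\backslash X$.
\end{enumerate}
\end{theorem}

If $K$ is a complex over $T$, then so is $K\times I$, with subcomplexes $K_v\times I$. So is any invariant subcomplex $L\subseteq K$, with subcomplexes $L\cap K_v$. Call a map $\phi:K\to Z$ of complexes over $T$ \emph{controlled} if it is cellular and equivariant and $\phi(K_v)\subseteq Z_v$ for all $v$. Composites of controlled maps are controlled.

\begin{lemma}[Carriers]\label{carrier}
Every controlled map is proper. If $K$ is a complex over $T$ and $L\subseteq K$ is an invariant subcomplex, possibly empty, then:
\begin{enumerate}
\item every controlled map $L\to X$ extends to a controlled map $K\to X$;
\item if $\dim K\le1$, every controlled map $L\to Y$ extends to a controlled map $K\to Y$.
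\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi:K\to Z$ be controlled and $C\subseteq Z$ compact. By (c), there is an $n$ such that $C$ misses every $Z_v$ of level $n$. By (b), the cells of $K$ whose images meet $C$ then lie in finitely many orbits. Each orbit contains only finitely many such cells, because $\phi$ is equivariant and the action on $Z$ is proper. So $\phi$ is proper.

Now let $Z$ be $X$ or $Y$. For a cell $\sigma$ of $K$, conditions (a)--(c) show that the vertices $v$ with $\sigma\subseteq K_v$ form a finite path starting at $o$. Let $v(\sigma)$ be its last vertex; then $v(j\sigma)=jv(\sigma)$. We extend by induction on dimension, treating one cell $\sigma$ from each orbit outside $L$. The boundary of $\sigma$ lies in $K_{v(\sigma)}$, so it has already been mapped into $Z_{v(\sigma)}$. By Proposition \ref{both}, that map extends to a cellular map $\sigma\to Z_{v(\sigma)}$. Extend over the translates of $\sigma$ equivariantly. The result is controlled, since $\sigma\subseteq K_v$ implies $Z_{v(\sigma)}\subseteq Z_v$.
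\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Lemma \ref{carrier} gives, in turn, controlled maps
\begin{align*}
f&:Y\to X,\\
g&:X^{(1)}\to Y,\\
G&:X^{(1)}\times I\to X, && G_0=\text{inclusion},\quad G_1=fg,\\
H&:(Y^{(1)}\times\{0,1\})\cup(Y^{(0)}\times I)\to Y, && H_0=\text{inclusion},\quad H_1=gf|_{Y^{(1)}}.
\end{align*}
All four are proper and equivariant. The homotopies $G$ and $H|_{Y^{(0)}\times I}$ prove (1).

The domains of $g$ and $H$ are the 1-skeleta of the $J$-complexes $X$ and $Y^{(1)}\times I$, which have dimension at most 2. If $j$ is coaxial, Lemma \ref{fill} extends them to proper maps
\[
\bar g:X\to Y,\qquad \bar H:Y^{(1)}\times I\to Y.
\]
Since $f$ is cellular, $\bar gf=gf$ on $Y^{(1)}$. So $G$ and $\bar H$ show that $\bar g$ is a proper 2-inverse for $f$, proving (2). If $j$ is strongly coaxial, the same lemma makes $\bar g$ and $\bar H$ equivariant, proving (3).
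\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{general}(1), $X$ has one end. Every branch is infinite and is cut off from the rest of $X$ by a single point, so a branch and its translates would give infinitely many ends. Hence there are no branches. Thus $T=T^+$ is locally finite and $X=T\times\R$. Apply Theorem \ref{general}(2).
\end{proof}

\section{General conclusions}\label{conclusions}

The statements of \cite[Theorem 6.3 and Corollary 6.4]{GGM} can now be read from the model. An end of $J\backslash Y$ is \emph{$\pi_1$-null} if it has a neighborhood whose loops all contract in $J\backslash Y$.

\begin{theorem}\label{ends}
Let $j$ be a coaxial homeomorphism of a simply connected, locally compact ANR $Y$. Then one of the following holds.
\begin{enumerate}
\item $Y$ has two ends, the action is cocompact, and $Y$ is properly $2$-equivalent to $\R$.
\item $Y$ has one end and is properly $2$-equivalent to $T^+\times\R$. Here $T^+$ is an infinite, locally finite tree, and $j$ acts on the product by a root-fixing automorphism and a unit translation.
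\item $Y$ has infinitely many ends and is properly $2$-equivalent to $T^+\times\R$ with a locally finite family of infinite trees attached, which $J$ permutes freely. If $T^+$ is finite, it may be replaced by a point, and $J$ fixes two ends. Otherwise $J$ fixes one end. It acts freely on the remaining ends.
\end{enumerate}
The equivalences are equivariant to the extent stated in Theorem \ref{general}. Moreover, $Y$ has uncountably many ends if and only if $J\backslash Y$ has uncountably many $\pi_1$-null ends.
\end{theorem}

\begin{proof}
Apply Theorem \ref{general}. The three cases are $T=\{o\}$, $T=T^+\neq\{o\}$, and $T\ne T^+$. The ends of $X$ are the ends of the branches, which $J$ permutes freely, and the ends of $T^+\times\R$, which $J$ fixes. The latter space has one end if $T^+$ is infinite and two if $T^+$ is finite. In the finite case, collapsing $T^+\times\R$ to $\R$ within $X$ is an equivariant proper homotopy equivalence.

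The ends of $J\backslash Y$ correspond to the rays from the root in $J\backslash T$. The projection of $Y_v$ to $J\backslash Y$ carries exactly the subgroup $\operatorname{Stab}(v)$ of $\pi_1(J\backslash Y)=J$. So the $\pi_1$-null ends correspond to the orbits of ends of branches. As $J$ is countable, the last assertion follows.
\end{proof}

Without the coaxial hypothesis, the same proof gives Theorem \ref{ends} with proper 1-equivalences in place of proper 2-equivalences. Our last statement contains Corollary \ref{maincor}.

\begin{corollary}
If $j$ is coaxial, the fundamental pro-group at each end of $Y$ is represented by a sequence of surjections between finitely generated free groups. It is pro-trivial unless that end is the only one fixed by $J$. Likewise, pro-$H_1(Y;\Z)$ is represented by a sequence of surjections between finitely generated free abelian groups.
\end{corollary}

\begin{proof}
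It suffices to treat $X$. The branches contribute only trees to neighborhoods of infinity, so their ends are simply connected and they do not affect $\pi_1$ or $H_1$ elsewhere. It remains to consider $T^+\times\R$. If $T^+$ is finite, both its ends have contractible neighborhoods.

Otherwise, let $V_n$ be the finite, nonempty set of level $n$ vertices of $T^+$. For $n\ge1$ the sets
\[
M_n=\bigl(T^+\times(\R-(-n,n))\bigr)\ \cup\ \bigcup_{v\in V_n}\bigl((T_v\cap T^+)\times\R\bigr)
\]
are cofinal neighborhoods of infinity. Shrink $T^+\times[n,\infty)$ and $T^+\times(-\infty,-n]$ to points, and shrink each tree $T_v\cap T^+$ to a point in the first coordinate. This is a homotopy equivalence from $M_n$ to the suspension of $V_n$, sending the base ray $\{o\}\times[n,\infty)$ to a pole. Up to based homotopy, the inclusion $M_{n+1}\subseteq M_n$ becomes the suspension of the parent map $V_{n+1}\to V_n$.

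An inverse sequence of finite sets is pro-isomorphic to the sequence of its eventual images, whose bonding maps are onto. The suspension of a surjection of finite nonempty sets induces a surjection of finitely generated free fundamental groups. Abelianizing gives the statement about $H_1$.
\end{proof}

\end{document}
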